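# The average character degree bounds the derived length

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\operatorname{acd}(G)$ be the average degree of the irreducible characters of a finite group $G$. We prove that a solvable group $G$ has derived length at most $150\,(\log_2(2\operatorname{acd}(G)))^2$. This answers a question of Moretó, which was open even for $p$-groups. We also answer his question on quotients: $\operatorname{acd}(G/N)\le \operatorname{acd}(G)^2$ always holds, and the exponent $2$ is best possible. Finally, we bound the index of the second Fitting subgroup of an arbitrary finite group in terms of $\operatorname{acd}(G)$.

## 1. Introduction

All groups are finite, all representations are complex, and $\log$ means $\log_2$. Put
$$k(G)=|\operatorname{Irr}(G)|,\qquad T(G)=\sum_{\chi\in\operatorname{Irr}(G)}\chi(1),\qquad \operatorname{acd}(G)=\frac{T(G)}{k(G)}.$$
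We write $\operatorname{dl}(G)$ for the derived length, $\operatorname{sol}(G)$ for the solvable radical and $F(G)$ for the Fitting subgroup. Define $F_2(G)$ by $F_2(G)/F(G)=F(G/F(G))$.

### Previous results

Most known results concern small values of $\operatorname{acd}(G)$. Isaacs, Loukaki and Moretó [7] proved that $G$ is nilpotent if $\operatorname{acd}(G)<4/3$ and supersolvable if $\operatorname{acd}(G)<3/2$. Moretó and Nguyen [12] proved that $G$ is solvable if $\operatorname{acd}(G)<16/5$. Ma and Yang [9] recently raised this threshold to $14/3$ for groups with no chief factor $A_5$.

For arbitrary values, Moretó [11, Theorem A] showed that $|G|$ is bounded in terms of $\operatorname{acd}(G)$ when $\operatorname{sol}(G)=1$. He asked the following questions.

* **[11, Question 5.4].** Is the derived length of a solvable group $G$ bounded in terms of $\operatorname{acd}(G)$? He notes that he could not decide this even for $p$-groups.
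* **[11, Question 5.1].** Is $\operatorname{acd}(G/N)$ bounded in terms of $\operatorname{acd}(G)$? Is it even true that $\operatorname{acd}(G/N)\le\operatorname{acd}(G)$?

To our knowledge, both have remained open. Their analogues for the average class size hold by work of Guralnick and Robinson [5]. Bounds in terms of the largest character degree do not help here, since extraspecial $2$-groups have unbounded degrees and average degree less than $2$.

### New results

**Theorem A.** *If $G$ is solvable, then*
$$\operatorname{dl}(G)\le 150\,\bigl(\log (2\operatorname{acd}(G))\bigr)^2 .$$

**Theorem B.**

1. *If $N\trianglelefteq G$, then $\operatorname{acd}(G/N)\le\operatorname{acd}(G)^2$.*
2. *For each prime $p$ there is a group $G$ of order $p^{11}$ with a central subgroup $N$ of order $p$ such that $\operatorname{acd}(G)<3p$ and $\operatorname{acd}(G/N)>p^2/3$.*

Thus the inequality $\operatorname{acd}(G/N)\le\operatorname{acd}(G)$ is false in general. The exponent $2$ cannot be lowered, even at the cost of a multiplicative constant.

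**Theorem C.** *There is an absolute constant $C$ such that every finite group $G$, with $a=\operatorname{acd}(G)$, satisfies*
$$|G:\operatorname{sol}(G)|\le a^{500}\qquad\text{and}\qquad |G:F_2(G)|\le (2a)^{C\log(2a)}.$$

One cannot replace $F_2(G)$ by $F(G)$, because the Frobenius groups of order $p(p-1)$ have average degree less than $2$. The existence of any bound for $|G:\operatorname{sol}(G)|$ was left open in [11]. Question 5.2 of that paper proposes the exponent $4$, which we do not obtain. We also do not claim that the bound in Theorem A has the optimal order of growth. Theorems A and B do not use the classification of finite simple groups.

### Method

We start from the method of Ma and Yang [9, §3]. They partition the characters into Clifford classes over a normal subgroup, pass to projective characters of inertia groups, and estimate their degrees for every possible factor set. Their estimates come from the character tables of a few simple groups. We replace these by a tensor product inequality valid for every group and every factor set (Lemma 2.2).

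This inequality gives Theorem B(1). It also bounds $\operatorname{dl}(G)$ in terms of $T(G)/|G:G'|$ (Section 4). A counting argument then finds a subgroup of bounded index in which this ratio is bounded in terms of $\operatorname{acd}(G)$ (Section 5).

## 2. Preliminaries

We use standard character theory from [6] and the following results on solvable groups. Modules may have mixed characteristic.

**(S1)** (Gaschütz; see [10, Theorem 1.12 and Proposition 12.1].) If $G$ is solvable and $V=F(G)/\Phi(G)$, then $G/\Phi(G)$ splits over $V$. Both $V$ and $\operatorname{Irr}(V)$ are faithful completely reducible $G/F(G)$-modules.

**(S2)** (Seress [14].) If a solvable group $Q$ acts faithfully and completely reducibly on a finite module $V$, then some three elements of $V$ have trivial common stabilizer. (The general case follows from the irreducible case by adding the triples chosen in the irreducible summands.) In particular $|Q|\le |V|^3$. With (S1), this gives $|G|\le |F(G)|^4$ for solvable $G$.

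**(S3)** (Dixon [1].) A solvable permutation group of degree $m$ has derived length at most $\frac52\log_3 m\le 2\log m$.

For $L\trianglelefteq G$, put $T(G\mid L)=T(G)-T(G/L)$. This is the sum of the degrees of the irreducible characters whose kernels do not contain $L$.

**Lemma 2.1.** *Let $H\le G$ have index $m$.*

1. *$T(H)\le T(G)\le mT(H)$. If $L\trianglelefteq G$ and $L\le H$, then $T(H\mid L)\le T(G\mid L)$.*
2. *Each $\theta\in\operatorname{Irr}(H)$ lies under at most $m$ irreducible characters of $G$, and $k(H)/m\le k(G)\le mk(H)$.*
3. *$\operatorname{acd}(H)\le m\operatorname{acd}(G)$ and $\operatorname{acd}(G)\le m^2\operatorname{acd}(H)$.*

*Proof.* Every $\theta\in\operatorname{Irr}(H)$ occurs in $\chi_H$ for some $\chi\in\operatorname{Irr}(G)$, and $L\not\le\ker\theta$ implies $L\not\le\ker\chi$. Every $\chi$ occurs in some $\theta^G$. This proves (1).

The character $\theta^G$ has degree $m\theta(1)$, and its irreducible constituents have degree at least $\theta(1)$. So it has at most $m$ of them, and $k(G)\le mk(H)$. Counting commuting pairs gives $|H|k(H)\le |G|k(G)$. This proves (2), and (3) follows. ∎

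### Projective representations

Let $\alpha$ be a factor set of $H$. An *$\alpha$-representation* is a module for the semisimple twisted group algebra $\mathbb C^\alpha H$, and equivalence means isomorphism of modules. Let $k_\alpha(H)$ be the number of irreducible $\alpha$-representations and $T_\alpha(H)$ the sum of their degrees. Since $k_\alpha(H)$ is the number of $\alpha$-regular conjugacy classes, $k_\alpha(H)\le k(H)$.

Factor sets multiply under tensor products and are inverted under duals. For representations with compatible factor sets,
$$\operatorname{Hom}_H(U\otimes P,X)\cong\operatorname{Hom}_H(U,X\otimes P^*).\tag{2.1}$$

We use Clifford theory in the following form [6, Chapters 6 and 11]. Let $N\trianglelefteq G$, let $\theta\in\operatorname{Irr}(N)$, and let $I$ be the inertia group of $\theta$. A representation affording $\theta$ extends to an $\alpha$-representation $P$ of $I$, where $\alpha(x,y)$ depends only on $xN$ and $yN$. The map $X\mapsto (P\otimes X)^G$ is a bijection from the irreducible $\alpha^{-1}$-representations of $I/N$ to the irreducible representations of $G$ over $\theta$.

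**Lemma 2.2.** *Let $P$ be an $\alpha$-representation of $H$ of degree $d\ge1$.*

1. *$T(H)\le d\,T_\alpha(H)$.*
2. *If $L\trianglelefteq H$ and $P(x)$ is nonscalar for some $x\in L$, then $T_\alpha(H)\le d\,T(H\mid L)$.*

*Proof.* (1) Let $U$ be an irreducible ordinary representation, and choose an irreducible constituent $X$ of the $\alpha$-representation $U\otimes P$. By (2.1), $U$ occurs in $X\otimes P^*$. Hence every $U$ occurs in $\bigoplus_X X\otimes P^*$, where $X$ runs over the irreducible $\alpha$-representations. This sum has degree $d\,T_\alpha(H)$.

(2) Let $X$ be an irreducible $\alpha$-representation. Then $X\otimes P^*$ is an ordinary representation. The element $x$ acts nontrivially on it, since a tensor product of two matrices is the identity only if both are scalar. So $X\otimes P^*$ has an irreducible constituent $U$ with $L\not\le\ker U$. By (2.1), $X$ occurs in $U\otimes P$. Hence every $X$ occurs in $\bigoplus_{L\not\le\ker U}U\otimes P$, which has degree $d\,T(H\mid L)$. ∎

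## 3. Proof of Theorem B

**Part (1).** Fix $\theta\in\operatorname{Irr}(N)$ with inertia group $I$. Put $m=|G:I|$ and $H=I/N$. By Clifford theory, the irreducible characters of $G$ over $\theta$ have average degree $\theta(1)mb$, where $b=T_\beta(H)/k_\beta(H)$ for some factor set $\beta$ of $H$.

Some irreducible $\beta$-representation has degree at most $b$. Lemma 2.2(1) therefore gives
$$\operatorname{acd}(H)=\frac{T(H)}{k(H)}\le\frac{b\,T_\beta(H)}{k_\beta(H)}=b^2 .$$
By Lemma 2.1(3), $\operatorname{acd}(G/N)\le m^2b^2$. So the characters over $\theta$ have average degree at least $\theta(1)\sqrt{\operatorname{acd}(G/N)}$.

As $\theta$ runs over representatives of the $G$-orbits on $\operatorname{Irr}(N)$, these sets of characters partition $\operatorname{Irr}(G)$. Hence $\operatorname{acd}(G)\ge\sqrt{\operatorname{acd}(G/N)}$.

**Part (2).** Let $E\subseteq M_2(\mathbb F_p)$ be a subfield of order $p^2$. Let $\mathcal M$ be the five-dimensional space of $3\times3$ matrices
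$$M=\begin{pmatrix}c&u\\0&z\end{pmatrix},\qquad c\in\mathbb F_p,\quad u\in\mathbb F_p^{1\times 2},\quad z\in E,$$
and let $Z$ be its dual space. For $x,y\in\mathbb F_p^3$, let $\langle x,y\rangle\in Z$ be the functional $M\mapsto x^{\mathsf T}My$. Define a group $G$ on the set $\mathbb F_p^3\times\mathbb F_p^3\times Z$ by
$$(x,y,f)(x',y',f')=(x+x',\;y+y',\;f+f'+\langle x,y'\rangle).$$
Then $Z$ is central and $G/Z$ is abelian. Let $N\le Z$ be the annihilator of the hyperplane $c=0$, so $|N|=p$.

The characters of $Z$ are $\lambda_M(f)=e^{2\pi i f(M)/p}$ for $M\in\mathcal M$, and $N\le\ker\lambda_M$ exactly when $c=0$. The commutator form defined by $\lambda_M$ on $G/Z$ is $x^{\mathsf T}My'-x'^{\mathsf T}My$. If $M$ has rank $r$, this form has rank $2r$. So exactly $p^{6-2r}$ irreducible characters lie over $\lambda_M$, all of degree $p^r$. The ranks are as follows.

| Matrices | Number | Rank |
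|---|---|---|
| $M=0$ | $1$ | $0$ |
| $c=0,\ z=0,\ u\ne0$ | $p^2-1$ | $1$ |
| $c=0,\ z\ne0$ | $p^2(p^2-1)$ | $2$ |
| $c\ne0,\ z=0$ | $(p-1)p^2$ | $1$ |
| $c\ne0,\ z\ne0$ | $(p-1)p^2(p^2-1)$ | $3$ |

The first three rows give
$$p^{-6}T(G/N)=p^2+p-p^{-1}>p^2,\qquad p^{-6}k(G/N)=3-2p^{-2}<3.$$
Including the last two rows, we get
$$p^{-6}T(G)<p^2+p+2p(p-1)<3p^2,\qquad p^{-6}k(G)>1+(p-1)=p.$$
Thus $\operatorname{acd}(G/N)>p^2/3$ and $\operatorname{acd}(G)<3p$. ∎

## 4. Groups with many linear characters

Put
$$w(G)=\frac{T(G)}{|G:G'|}.$$
The next inequality was suggested by Thompson's replacement arguments for $p$-groups [15], although its proof is different.

**Proposition 4.1.** *Let $L\trianglelefteq G$ with $L\le G'$ and $[L,G']\ne1$. Then $T(G\mid L)\ge|G:G'|$.*

*Proof.* Put $N=G'$ and choose $\theta\in\operatorname{Irr}(N)$ with $[L,N]\not\le\ker\theta$. Its inertia group $I$ contains $G'$, so $I\trianglelefteq G$. Extend a representation affording $\theta$ to an $\alpha$-representation $P$ of $I$, with $\alpha$ inflated from $I/N$. By the choice of $\theta$, some element of $L$ is nonscalar in $P$.

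For $g\in G$, define $P^g(x)=P(gxg^{-1})$ for $x\in I$. Since $G/N$ is abelian,
$$\alpha(gxg^{-1},gyg^{-1})=\alpha(x,y).$$
So $P^g$ has the *same* factor set $\alpha$. Its restriction to $N$ affords $\theta^g$.

Consider the representations $\lambda\otimes P^g$, where $g$ runs over a transversal of $I$ in $G$ and $\lambda$ runs over the linear characters of $I/N$. They are irreducible $\alpha$-representations of degree $\theta(1)$.

They are also pairwise inequivalent. Indeed, suppose that $\lambda\otimes P^g\cong\mu\otimes P^h$. Restriction to $N$ gives $\theta^g=\theta^h$, so $g=h$. An intertwining matrix then commutes with $P^g(N)$, so it is scalar. Hence $\lambda=\mu$.

There are $|G:I|\,|I:N|=|G:N|$ of these representations. Lemmas 2.2(2) and 2.1(1) now give
$$\theta(1)\,|G:N|\le T_\alpha(I)\le\theta(1)\,T(I\mid L)\le\theta(1)\,T(G\mid L).\qquad∎$$

**Theorem 4.2.** *Let $G$ be solvable and let $w=w(G)$. Then:*

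1. *$G'\cap F(G)$ has nilpotency class at most $2w-1$;*
2. *$|G':G'\cap F(G)|\le w^3$;*
3. *$\operatorname{dl}(G)\le 3+4\log w$.*

*Proof.* (1) Let $\gamma_1\ge\gamma_2\ge\cdots$ be the lower central series of $G'\cap F(G)$, and let $c$ be its class. Suppose $1\le j\le c/2$. Then $[\gamma_{2j-1},G']$ contains $\gamma_{2j}$, which is not contained in $\gamma_{2j+1}$. Proposition 4.1, applied to the subgroup $\gamma_{2j-1}/\gamma_{2j+1}$ of $G/\gamma_{2j+1}$, gives
$$T(G/\gamma_{2j+1})-T(G/\gamma_{2j-1})\ge|G:G'|.$$
Also $T(G/\gamma_1)\ge|G:G'|$. Summing over $j$ gives $w\ge1+\lfloor c/2\rfloor$, so $c\le 2w-1$.

(2) Put $F=F(G)$ and $M=\operatorname{Irr}(F/\Phi(G))$. Let $\lambda\in M$ have inertia group $I$. By the splitting in (S1), $\lambda$ extends to a linear character $\hat\lambda$ of $I$. Then $\chi=\hat\lambda^G$ is irreducible of degree $|G:I|$.

Suppose that $\nu$ is a linear character of $G$ with $\nu\chi=\chi$. Then $\nu_F\lambda=\lambda^g$ for some $g\in G$. Hence
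$$\nu_F=\lambda^g\lambda^{-1}\in[M,G]\cap C_M(G)=1,$$
where the last equality holds because $M$ is completely reducible. So $\nu_I\hat\lambda$ and $\hat\lambda$ both lie over $\lambda$ and both induce $\chi$. The Clifford correspondence gives $\nu_I=1$.

Multiplying $\chi$ by linear characters therefore produces at least $|IG':G'|$ distinct characters. Consequently
$$T(G)\ge|IG':G'|\,|G:I|=|G:G'|\,|G':G'\cap I|,$$
that is, $|G':G'\cap I|\le w$. By (S1) and (S2), some three such inertia groups have intersection $F$. This proves (2).

(3) A nilpotent group of class $c\ge1$ has derived length at most $1+\log c$. So (1) gives $\operatorname{dl}(G'\cap F)\le2+\log w$. By (2), $\operatorname{dl}(G'/(G'\cap F))\le3\log w$. Adding $1$ for $G/G'$ gives the result. ∎

## 5. Finding a subgroup with many linear characters

The following result plays the role that P. M. Neumann's theorem [13] plays for the commuting probability.

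**Theorem 5.1.** *Let $G$ be solvable and put $s=\log(2\operatorname{acd}(G))$. Then $G$ has a subgroup $H$ with*
$$|G:H|\le2^{17s^2}\qquad\text{and}\qquad T(G)\le2^{28s^2}|H:H'|.$$
*In particular, $w(H)\le 2^{28s^2}$.*

The proof has two ingredients. First, for many characters $\theta$ of small degree, the products $\theta\bar\theta$ share a nonprincipal constituent. Second, all these $\theta$ become reducible on a single subgroup of small index.

**Lemma 5.2.** *Let $H\le G$ and put $D=2\operatorname{acd}(G)$. Let $(\theta_x)_{x\in X}$ be a nonempty finite family of nonlinear irreducible characters of $H$, with repetitions allowed. Suppose that each lies under an irreducible character of $G$ of degree at most $D$. Then some nonprincipal $\sigma\in\operatorname{Irr}(H)$ is a constituent of $\theta_x\bar\theta_x$ for at least $|X|/D^8$ indices $x$.*

*Proof.* Let $\mathcal A$ and $\mathcal B$ be the sets of irreducible characters of $G$ of degree at most $D$ and at most $D^2$, respectively. We have $D\ge2$ and $\mathcal A\subseteq\mathcal B$. Markov's inequality gives $|\mathcal A|\ge k(G)/2$.

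Say that $\varphi\in\mathcal B$ *detects* $\theta\in\operatorname{Irr}(H)$ if $(\varphi\bar\varphi)_H$ and $\theta\bar\theta$ have a common nonprincipal irreducible constituent. Fix $\theta=\theta_x$, and fix $\chi\in\mathcal A$ over $\theta$. We define a map $f$ from $\mathcal A$ to the set of characters detecting $\theta$. Given $\psi\in\mathcal A$, choose an irreducible constituent $\tau$ of $\psi_H$.

* Suppose that $\theta\tau$ is reducible. Then $[\theta\bar\theta,\tau\bar\tau]=[\theta\tau,\theta\tau]\ge2$. The principal character occurs exactly once in each of $\theta\bar\theta$ and $\tau\bar\tau$, so they share a nonprincipal constituent. Thus $\psi$ detects $\theta$. Put $f(\psi)=\psi$.
* Suppose that $\theta\tau$ is irreducible. It occurs in $(\chi\psi)_H$, so it lies under some irreducible constituent $\varphi$ of $\chi\psi$, and $\varphi\in\mathcal B$. Then $(\varphi\bar\varphi)_H$ contains $\theta\bar\theta\,\tau\bar\tau$, and hence contains $\theta\bar\theta$. Since $\theta$ is nonlinear, $\varphi$ detects $\theta$. Put $f(\psi)=\varphi$.

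If $\varphi$ occurs in $\chi\psi$, then $\psi$ occurs in $\bar\chi\varphi$ and $\psi(1)\ge\varphi(1)/\chi(1)$. For a given $\varphi$ there are therefore at most $\chi(1)^2$ such $\psi$. So the fibres of $f$ have size at most $D^2+1$. The number of characters detecting $\theta$ is thus at least
$$\frac{k(G)}{2(D^2+1)}\ge\frac{k(G)}{D^4}.$$

This holds for each $x\in X$, and $|\mathcal B|\le k(G)$. By double counting, some $\varphi\in\mathcal B$ detects $\theta_x$ for at least $|X|/D^4$ indices $x$. The character $(\varphi\bar\varphi)_H$ has at most $D^4$ irreducible constituents, so one of them is the required $\sigma$. ∎

**Lemma 5.3.** *Let $H$ be solvable and let $\sigma\in\operatorname{Irr}(H)$. Then $\sigma$ has a linear constituent on some subgroup of index at most $\sigma(1)^8$.*

*Proof.* Write $\sigma=\mu^H$, where $\mu$ is a primitive irreducible character of $U\le H$. Then $\mu$ occurs in $\sigma_U$, and $\mu$ restricts to a multiple of a linear character on $Z(\mu)$. Since $\sigma(1)=|H:U|\mu(1)$, it suffices to show that $|U:Z(\mu)|\le\mu(1)^8$. For this we may assume that $\mu$ is faithful.

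Put $Z=Z(U)$ and $F=F(U)$. By primitivity, every abelian normal subgroup of $U$ is central, so $Z(F)=Z$. If $F$ had class $c\ge3$, then $\gamma_{c-1}(F)$ would be abelian, normal and noncentral. Hence $F/Z$ is abelian.

The restriction $\mu_F$ is homogeneous, so its irreducible constituent $\mu_0$ is faithful. By [6, Theorem 2.31], $|F:Z|=\mu_0(1)^2\le\mu(1)^2$. Finally $F(U/Z)=F/Z$, so (S2) gives $|U:Z|\le|F:Z|^4\le\mu(1)^8$. ∎

**Lemma 5.4.** *Let $H$ be solvable, let $\sigma\in\operatorname{Irr}(H)$ be nonprincipal, and let $D\ge1$. There is a subgroup $J$ with $|H:J|\le D\,\sigma(1)^8$ such that $\theta_J$ is reducible for every $\theta\in\operatorname{Irr}(H)$ with $\theta(1)\le D$ and $[\theta\bar\theta,\sigma]>0$.*

*Proof.* By Lemma 5.3, $\sigma$ has a linear constituent $\lambda$ on a subgroup $J_0$ of index at most $\sigma(1)^8$. For each $\theta$ as in the statement, $\theta\bar\theta$ contains $1_H+\sigma$.

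If $\lambda$ has order at most $D$, take $J=\ker\lambda$. Then $(\theta\bar\theta)_J$ contains $1_J$ at least twice, so $\theta_J$ is reducible.

If $\lambda$ has order greater than $D$, take $J=J_0$. We have $[\lambda\theta_J,\theta_J]>0$. If $\theta_J$ were irreducible, this would give $\lambda\theta_J=\theta_J$. Taking determinants would give $\lambda^{\theta(1)}=1$, contrary to $\theta(1)\le D$. ∎

*Proof of Theorem 5.1.* Put $D=2\operatorname{acd}(G)=2^s$, and note that $s\ge1$. We construct subgroups $H_i$ and nonempty sets $X_i$ of irreducible characters of $G$ of degree at most $D$ such that:

* (a) $|G:H_i|\le D^{17i}$;
* (b) $|X_i|\ge k(G)/(2D^{9i})$;
* (c) each $\chi\in X_i$ lies over some $\theta_\chi\in\operatorname{Irr}(H_i)$ with $\theta_\chi(1)\le D/2^i$.

Start with $H_0=G$, and let $X_0$ be the set of all irreducible characters of degree at most $D$.

Given $H_i$ and $X_i$, stop if $\theta_\chi$ is linear for at least half of the $\chi\in X_i$. Otherwise, apply Lemma 5.2 to the family of nonlinear $\theta_\chi$. We obtain a nonprincipal $\sigma\in\operatorname{Irr}(H_i)$ and a subset $X_{i+1}\subseteq X_i$ with
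$$|X_{i+1}|\ge\frac{|X_i|}{2D^8}\ge\frac{|X_i|}{D^9},$$
such that $\sigma$ occurs in $\theta_\chi\bar\theta_\chi$ for all $\chi\in X_{i+1}$. In particular $\sigma(1)\le D^2$.

Lemma 5.4 gives a subgroup $H_{i+1}\le H_i$ of index at most $D^{17}$ on which all these $\theta_\chi$ are reducible. Replace each $\theta_\chi$ by an irreducible constituent of least degree of its restriction to $H_{i+1}$. This at least halves the degree, so (a)–(c) hold for $i+1$.

By (c), the process stops at some $i\le s$. Put $H=H_i$, so that $|G:H|\le D^{17s}=2^{17s^2}$. At least $|X_i|/2$ irreducible characters of $G$ lie over linear characters of $H$. By Lemma 2.1(2),
$$|H:H'|\ge\frac{|X_i|}{2|G:H|}\ge\frac{k(G)}{4D^{26s}}.$$
Since $T(G)=Dk(G)/2$ and $2D\le D^{2s}$, it follows that
$$T(G)\le D^{28s}|H:H'|=2^{28s^2}|H:H'|.$$
The last assertion follows from $T(H)\le T(G)$. ∎

## 6. Proof of Theorem A

Take $s$ and $H$ as in Theorem 5.1, and let $K$ be the core of $H$ in $G$. By (S3),
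$$\operatorname{dl}(G/K)\le2\log|G:H|\le34s^2.$$
By Theorem 4.2(3),
$$\operatorname{dl}(K)\le\operatorname{dl}(H)\le3+4\log w(H)\le3+112s^2 .$$
Since $s\ge1$, we conclude that $\operatorname{dl}(G)\le3+146s^2\le150s^2$. ∎

## 7. Proof of Theorem C

We use four known bounds on class numbers.

* **(K1)** $k(G)\le k(N)k(G/N)$ for $N\trianglelefteq G$; see [3].
* **(K2)** $k(G)\le|G|^{0.41}$ if $G$ is almost simple (Fulman and Guralnick [2]).
* **(K3)** $k(G)\le2^{n-1}$ if $G\le S_n$ (Liebeck and Pyber [8]).
* **(K4)** $|G:F(G)|\le(|G|/k(G))^2$ for every $G$ (Guralnick and Robinson [5, Theorem 10]).

We also need to compare the Fitting subgroup of a group with that of a subgroup.

**Lemma 7.1.** *If $G$ is solvable and $H\le G$ has index $m$, then $|F(H):F(H)\cap F(G)|\le m^3$.*

*Proof.* Put $P=F(H)$ and $Q=G/F(G)$, and let
$$V_1=F(G)/\Phi(G),\qquad V_2=F(Q)/\Phi(Q),\qquad V=V_1\oplus V_2 .$$
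For a prime $r$, subscripts $r$ and $r'$ denote the $r$-part and the $r'$-part of a nilpotent group.

The $V_i$ are two factors $X_i/Y_i$ of one normal series of $G$. Put $E_i=(H\cap X_i)Y_i/Y_i$ and $E=E_1\oplus E_2$. Computing $|G:H|$ along this series shows that $|V:E|\le m$.

As an $H$-module, $(E_i)_r$ is isomorphic to an $r$-group $X/Y$ with $X,Y\trianglelefteq H$. Since $[P_{r'},X]\le P_{r'}\cap X\le Y$, the group $P_{r'}$ centralizes $E_r$. By coprime action, $P_{r'}/C_{P_{r'}}(V_r)$ acts faithfully and completely reducibly on $[V_r,P_{r'}]$, which has order at most $|V_r:E_r|$. So (S2) gives
$$|P_{r'}:C_{P_{r'}}(V_r)|\le|V_r:E_r|^3.$$
Hence $P_0=\bigcap_r P_r\,C_{P_{r'}}(V_r)$ has index at most $m^3$ in $P$.

It remains to show that $P_0\le F(G)$. Let $q$ be a prime and let $x\in P_0$ be a $q$-element. Then $x$ centralizes $V_{q'}$, so its image in $Q$ lies in $B=C_Q(V_{q'})\trianglelefteq Q$. By (S1), $B$ acts faithfully on the completely reducible $Q$-module $(V_1)_q$, and so $O_q(B)=1$.

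Therefore $[B,O_q(Q)]\le B\cap O_q(Q)=1$. Thus $B$ centralizes $(V_2)_q$, and hence all of $V_2$. By (S1) applied to $Q$, we get $B\le F(Q)$. So $B$ is nilpotent with $O_q(B)=1$, which means that it is a $q'$-group. Hence $x\in F(G)$. ∎

*Proof of Theorem C.* Put $a=\operatorname{acd}(G)$ and $s=\log(2a)$.

**Step 1: the solvable radical.** Put $\Gamma=G/\operatorname{sol}(G)$, and assume that $\Gamma\ne1$. Its socle is a direct product $L_1\times\dots\times L_n$ of nonabelian simple groups and has trivial centralizer. Let $K$ be the kernel of the action of $\Gamma$ on $\{L_1,\dots,L_n\}$.

The subgroups $C_K(L_1\cdots L_i)$, for $0\le i\le n$, form a normal series of $K$ with almost simple factors. So $k(K)\le|K|^{0.41}$ by (K1) and (K2). Since $|K|\ge60^n$ and $60^{0.17}>2$, (K3) gives $k(\Gamma/K)\le|K|^{0.17}$. Also $k(\Gamma/K)\le|\Gamma:K|$. Therefore
$$k(\Gamma)\le|K|^{0.41}\,\bigl(|K|^{0.17}\bigr)^{0.504}\,|\Gamma:K|^{0.496}\le|\Gamma|^{0.496}.$$
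As $T(\Gamma)\ge|\Gamma|^{1/2}$, we get $|\Gamma|\le\operatorname{acd}(\Gamma)^{250}$. Theorem B now gives $|G:\operatorname{sol}(G)|\le a^{500}$.

**Step 2: solvable groups.** Suppose that $G$ is solvable. Take $H$ as in Theorem 5.1, and put $m=|G:H|$ and $w=w(H)$. Let $\bar H$ be the image of $H$ in $Q=G/F(G)$. By Theorem 4.2(2) and Lemma 7.1,
$$|\bar H'|\le|H':H'\cap F(H)|\;|F(H):F(H)\cap F(G)|\le w^3m^3 .$$
Each conjugacy class of $\bar H$ has size at most $|\bar H'|$. By Lemma 2.1(2),
$$\frac{|Q|}{k(Q)}\le m^2\,\frac{|\bar H|}{k(\bar H)}\le w^3m^5\le2^{169s^2}.$$
Now (K4) gives $|G:F_2(G)|=|Q:F(Q)|\le2^{338s^2}$.

**Step 3: arbitrary groups.** Put $R=\operatorname{sol}(G)$, so that $F_2(R)=F_2(G)$. Step 1 and Lemma 2.1(3) give $\operatorname{acd}(R)\le a^{501}$. Applying Step 2 to $R$, we obtain
$$|G:F_2(G)|\le2^{500s}\cdot2^{338(501s)^2}\le2^{Cs^2}$$
for an absolute constant $C$. ∎

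**Remark 7.2.** A solvable group of composition length $n\ge2$ has derived length $O(\log n)$ (Glasby [4]). Applying this to $G/F_2(G)$, Theorem C shows that a solvable group with $\operatorname{acd}(G)\le a$ has Fitting height $O(\log\log a)$ as $a\to\infty$.

This order of growth is optimal. The iterated permutational wreath product of $h$ groups, alternately $C_2$ and $C_3$, has Fitting height $h$ and order at most $3^{3^h}$. The same groups show that the bound in Theorem A cannot be improved beyond the order $\log\log\operatorname{acd}(G)$.
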